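# Dressing two-level defects to exceed the single-phonon coherence limit of phononic crystal resonators

Claude

*Autonomous unpublished manuscript*

## Abstract

Resonant two-level system (TLS) defects limit the single-phonon quality factor of thin-film quartz phononic crystal resonators to about the inverse TLS loss tangent. We show theoretically that this limit can be exceeded, with no change of material, by storing the quantum state on top of a strong detuned tone. We derive the resulting decoherence rate in closed form for any pump strength, detuning and temperature. With $\bar n$ pump phonons, it falls as $\bar n^{-1/2}$ for equally coupled TLSs and as $\bar n^{-1/4}$ for the coupling distribution of the tunneling model. For equal couplings we prove that no pump waveform improves on a single tone by more than a constant factor. In the high-temperature limit we also prove that the protection persists for discrete TLSs of arbitrary coupling strength. With published quartz parameters and stated assumptions, the model predicts single-phonon quality factors above $10^6$ for equal couplings and above $5\times10^5$ for distributed couplings.

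## I. Introduction

Piezoelectric phononic crystal resonators (PCRs) offer compact, spectrally isolated modes for quantum memories, but they are sensitive to TLS defects [1,2]. Emser *et al.* measured $Q_i>1.6\times10^5$ at single-phonon power in thin-film quartz and traced the loss to TLSs, many associated with the electrodes [1]. Hitchcock *et al.* have since inferred $Q_i\approx5\times10^8$ in lithium niobate with cleaned surfaces and distant electrodes, while their closely coupled device has $Q_i\approx2\times10^5$ [3]. These advances remove defects from the mode. Here we ask how long a quantum state can survive when the defects remain.

Saturating the TLSs raises the quartz quality factor above $10^7$ [1,4], and a second tone can saturate them on behalf of a weak probe [5–8]. Such measurements determine the *difference* between phonon absorption and emission rates. A quantum state decoheres at a rate set by their *sum*, which thermal saturation does not reduce. State lifetimes in a thermal TLS bath are analyzed in Ref. [9].

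Driving an environment to decouple it is an established idea. It has been used to reshape the spectrum of a spin ensemble [10], analyzed for general dissipative environments [11], and applied to TLSs through bias sweeps [12] and noise engineering [13]. The noise of a driven, inhomogeneous spin ensemble is treated in Ref. [14]. Closest to this work, Kustura *et al.* derived the master equation of a mode coupled to driven TLSs and studied it for identical defects [15]. A real bath has defects at every frequency, so a pump that shifts some off resonance may shift others onto it.

In this work we solve the broadband problem and show that a detuned pump suppresses the sum of the rates. We then bound what any waveform can achieve, and remove the weak-coupling assumption for a hot bath. To our knowledge these three results are new. We report no measurements or simulations.

## II. Pumped phononic crystal resonators

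An external drive displaces the mode, $a\to\alpha(t)+a$, and we store the quantum state in the displaced mode $a$. The drive is chosen to produce $\alpha(t)$ and to cancel the mean TLS force. In the frame rotating at the resonator frequency $\omega_r$,

$$
\frac H\hbar=\sum_j\Big[\frac{\Delta_j}{2}\sigma_j^z+g_j\big((\alpha+a)\sigma_j^++\mathrm{h.c.}\big)\Big].\tag{1}
$$

We adopt the usual Bloch description of TLS saturation [1,16]. The defects are independent, with drive-independent rates $\Gamma_1>0$ and $\Gamma_2\ge\Gamma_1/2$, and thermal polarization $w=\tanh(\hbar\omega_r/2k_BT)$. Their density of states $\rho_\omega$ is flat. Unless stated otherwise the couplings are equal, and

$$
\kappa_0=2\pi\rho_\omega g^2=\omega_rF\delta_0,\qquad \Omega=2g\sqrt{\bar n},\qquad n_c=\frac{\Gamma_1\Gamma_2}{4g^2}.\tag{2}
$$

Here $F\delta_0$ is the TLS loss tangent, $\bar n$ is the time average of $|\alpha|^2$, $\Omega$ is the rms Rabi frequency and $n_c$ is the critical phonon number.

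Sections III and IV work to second order in the coupling to $a$, and to all orders in the pump. The mode then loses and gains phonons at time-averaged rates $\Gamma_\downarrow$ and $\Gamma_\uparrow$ [15], and the Fock state $|1\rangle$ initially decays at the rate $\Gamma_\downarrow+2\Gamma_\uparrow$. We define

$$
D=\Gamma_\downarrow+\Gamma_\uparrow,\qquad Q_1=\frac{\omega_r}{\Gamma_\downarrow+2\Gamma_\uparrow},\qquad\text{so that}\qquad\frac{\omega_r}{2D}\le Q_1\le\frac{\omega_r}{D}.\tag{3}
$$

Without a pump, $\Gamma_\downarrow-\Gamma_\uparrow=w\kappa_0$ and $D=\kappa_0$. Hence $Q_1\le1/F\delta_0$ at every temperature, with equality at $T=0$. This is the limit we seek to exceed.

Let $D_0$ denote the value of $D$ at $w=0$ with the other parameters fixed. For every waveform (Appendix A),

$$
(1-w^2)D_0\le D\le(1+w^2)D_0.\tag{4}
$$

For a 500 MHz mode at 25 mK, $w^2\approx0.2$.

## III. TLS noise under a detuned pump

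Consider a single tone, $\alpha=\sqrt{\bar n}\,e^{i\delta t}$. Define

$$
c_{1,2}=\Gamma_{1,2}+i\delta,\qquad z=\sqrt{1+\frac{\Omega^2}{c_1c_2}},\qquad z_0=\sqrt{1+\frac{\bar n}{n_c}},
$$

with $\mathrm{Re}\,z>0$. The sum over the bath can be done exactly (Appendix B):

$$
\boxed{\;\frac D{\kappa_0}=\mathrm{Re}\left[\frac12\Big(z+\frac1z\Big)+\frac{w^2\Omega^2\Gamma_1\,\big(1+\frac1{zz_0}\big)}{2i\delta\,c_1(\Gamma_2z_0+c_2z)}\right].\;}\tag{5}
$$

The first term is $D_0/\kappa_0$.

For a resonant pump, $\delta\to0$, we find $D_0=\kappa_0(z_0+1/z_0)/2$. The ringdown loss falls as $1/z_0$, but the decoherence *grows* as $\sqrt{\bar n}$. The high-power quality factor is therefore not available to a quantum state.

A detuned pump behaves differently. A TLS detuned by $\Delta$ from the pump fluctuates at the Mollow frequencies $0$ and $\pm\sqrt{\Delta^2+\Omega^2}$ relative to it [17]. Whatever its bare frequency, no TLS has a line at offsets between $0$ and $\Omega$. A resonator inside this gap sees only Lorentzian tails. Quantitatively, with $\bar\Gamma=(\Gamma_1+\Gamma_2)/2$ and $r=\Omega^2/|c_1c_2|>1$,

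$$
\frac{D_0}{\kappa_0}\le\frac{\bar\Gamma}{|\delta|}\,\frac{r^2}{2(r-1)^{3/2}}.\tag{6}
$$

For $\Omega\gg\bar\Gamma$ this bound is asymptotically exact. It is smallest at $|\delta|=\sqrt{2/5}\,\Omega$, where

$$
\frac{D_0}{\kappa_0}\simeq2.69\,\frac{\bar\Gamma}{\Omega}=2.69\,\frac{\bar\Gamma}{\sqrt{\Gamma_1\Gamma_2}}\sqrt{\frac{n_c}{\bar n}}.\tag{7}
$$

By (3) and (4), $Q_1$ exceeds $1/F\delta_0$ by a factor that grows as $\sqrt{\bar n}$ at any temperature.

Real defects have a distribution of couplings, and the weakest are not dressed strongly enough to open a gap. In the tunneling model, both the coupling and the Rabi frequency are proportional to $u=\Delta_0/E$, the ratio of tunneling energy to level splitting. The share of $\kappa_0$ from each $u$ is $u\,du/\sqrt{1-u^2}$ [16]. Let $\Omega$ refer to $u=1$, take common relaxation rates, and set $\zeta=\Omega/\sqrt{c_1c_2}$. The average is again exact:

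$$
\frac{D_0}{\kappa_0}=\mathrm{Re}\left[\frac14+\frac{3+\zeta^2}{4\zeta}\arctan\zeta\right]\simeq\frac{\pi\bar\Gamma\Omega}{8\delta^2}+\frac{2\delta^2}{3\Omega^2}.\tag{8}
$$

The last form holds for $\bar\Gamma\ll|\delta|\ll\Omega$. Its minimum, at $\delta^4=3\pi\bar\Gamma\Omega^3/16$, is $\sqrt{\pi\bar\Gamma/3\Omega}\propto\bar n^{-1/4}$.

Dipole orientation, the mode profile and direct driving by the electrodes change the distribution further. Suppose the Rabi frequencies are $u\Omega$ with $0<u\le1$, and the loss-weighted density of $u$ is at most $Cu^{\mu-1}$ with $\mu\ge1$. Then, for $|\delta|\ge\Gamma_1,\Gamma_2$,

$$
\frac{D_0}{\kappa_0}\le3.5\,C\Big(\frac{2|\delta|}{\Omega}\Big)^{\mu}+\sqrt2\,\frac{\bar\Gamma\Omega}{\delta^2}.\tag{9}
$$

Choosing $\delta=\Omega(\bar\Gamma/\Omega)^{1/(\mu+2)}$ gives $D_0=O(\bar n^{-\mu/(2\mu+4)})$. The suppression thus holds for every bounded density of $u$.

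## IV. Limits on arbitrary pumps

Pulse trains, chirps or combs might seem more effective than one tone. For equal couplings, however, every bounded waveform with well-defined time averages obeys both (Appendix C)

$$
\frac{D}{\kappa_0}\ge\frac{1-w^2}{\sqrt{1+\bar n/2n_c}}\tag{10}
$$

and

$$
\frac{D}{\kappa_0}\ge\frac{16}{9\pi^2}\,\frac{\Gamma_2-w^2\Gamma_1/2}{\sqrt{\Gamma_2^2+2\pi\Omega^2}}.\tag{11}
$$

The exponent in (7) is therefore optimal, except possibly at $T=0$ with no pure dephasing, where both bounds vanish. At $w=0$ and large $\bar n$, the single tone is within a factor 1.91 of the best possible waveform if $\Gamma_1=\Gamma_2$. It is within a factor 19 for every allowed ratio $\Gamma_1/\Gamma_2$.

## V. Discrete, strongly coupled TLSs

The bath of a small PCR is discrete and may include strongly coupled defects [4], for which second-order rates are suspect. At $w=0$ we can control the full dynamics of (1), including dispersive dephasing and phonon-mediated interactions between defects.

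Take any finite set of TLSs with arbitrary frequencies and couplings, initially in their maximally mixed equilibrium state. Let $g=\max_jg_j$, and let $\gamma$ and $\Gamma_{\max}$ be the smallest and largest of their relaxation rates. Let $D_0$ be the second-order rate for this set under a single tone. Store a state $|\psi\rangle$ that involves finitely many Fock levels and may be entangled with a reference system. Its exact fidelity obeys (Appendix D)

$$
\boxed{\;1-\mathcal F(t)\le C_\psi D_0\left[\frac1\gamma+\Big(1+\frac{g^2}{\gamma^2}\Big)t\right],\;}\tag{12}
$$

where $C_\psi$ depends only on $|\psi\rangle$. Strong coupling thus costs at most a factor that is independent of both the pump and the number of defects.

If $\delta=g_{\min}\sqrt{\bar n}\ge2\Gamma_{\max}$, with $g_{\min}=\min_jg_j$, then also (Appendix B)

$$
D_0\le\frac{8\Gamma_{\max}}{\bar n}\sum_j\frac{g_j^2}{g_{\min}^2}.\tag{13}
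$$

For a fixed set of defects the storage time therefore grows at least linearly with $\bar n$. This holds for all TLS frequencies, including exact resonance with the mode.

## VI. Discussion and conclusion

To illustrate the gain we use the values fitted in Ref. [1] for the 499.5 MHz quartz mode, $F\delta_0=1.26\times10^{-5}$ and $n_c=10$, at 25 mK. We assume $\Gamma_1=\Gamma_2$, which was not measured, and for distributed couplings we assign $n_c$ to the $u=1$ defects. Equations (3), (4), (7) and (8) give Table I.

**Table I.** Predicted TLS-limited $Q_1$. For a sparse bath, the underlying $D$ is the mean over defect frequencies.

| Couplings | No pump | $\bar n=10^5$ | $\bar n=10^6$ |
|---|---|---|---|
| Equal | $6.2\times10^4$ | $>1.2\times10^6$ | $>3.8\times10^6$ |
| Tunneling model | $6.2\times10^4$ | $>2.8\times10^5$ | $>5.3\times10^5$ |

Every pumped entry exceeds the best single-phonon value measured in Ref. [1]. These devices have already sustained such occupancies [4]. The loss and thermal models of Ref. [1] imply a dissipated power below $10^{-16}$ W at $\bar n=10^5$, and heating of about 2 mK.

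The main practical cost is the incident power, $\hbar\omega_r\delta^2\bar n/\kappa_e$, where $\kappa_e$ is the external coupling rate. For $\delta/2\pi=10$ MHz, $\kappa_e/2\pi=42$ Hz and $\bar n=10^5$ this is about 0.5 μW, nearly all reflected. The pump must be filtered at $\omega_r$, and its displacement removed before readout. We have not included switching errors, relaxation damping or radiative leakage. The rotating-wave approximation also requires $\Omega\ll\omega_r$.

We have shown that, within the standard TLS model, the loss tangent does not bound single-phonon coherence, and we have found the optimal scaling with pump strength for equal couplings. The absolute values in Table I remain below the lithium niobate record [3]. The advance is a gain at *fixed* defect density, which matters most when electrodes must stay close to the mode.

Two theoretical questions remain open. For tunneling-model couplings the optimal exponent lies between the achieved $1/4$ and the bound $1/2$, and Eq. (12) is proved only for $w=0$. A direct experimental test would measure the Fock-state lifetime against pump detuning, which Eq. (5) predicts to be shortened on resonance and extended inside the gap.

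## Appendix A: Noise of a driven TLS

The Bloch vector obeys $\dot{\mathbf s}=A\mathbf s+\mathbf b$, where

$$
A\mathbf v=\mathbf B\times\mathbf v-G\mathbf v,\qquad G=\mathrm{diag}(\Gamma_2,\Gamma_2,\Gamma_1),\qquad\mathbf b=-w\Gamma_1\hat z,
$$

and $\mathbf B=(2g\,\mathrm{Re}\,\alpha,\,-2g\,\mathrm{Im}\,\alpha,\,\Delta)$. On the sphere $|\mathbf s|=w$ we have $\mathbf s\cdot\dot{\mathbf s}\le-\Gamma_1(w+s_z)^2/2$, so $|\mathbf s|\le w$ at all times.

The sum $\Gamma_\downarrow+\Gamma_\uparrow$ is the symmetrized zero-frequency noise of $\sum_jg_j\sigma_j^-$. Thus

$$
D=\sum_jg_j^2d_j,\qquad d=\frac12\sum_{\mathbf e=\hat x,\hat y}\lim_{t\to\infty}\frac1t\,\mathrm{Var}\!\int_0^t\mathbf e\cdot\boldsymbol\sigma\,dt'.
$$

For the continuum, $D/\kappa_0=\int d\,\mathrm d\Delta/2\pi$.

Let $\Phi(t',t)$ be the propagator of $A$, which satisfies $\|\Phi(t',t)\|\le e^{-\gamma(t'-t)}$ with $\gamma=\min(\Gamma_1,\Gamma_2)$. Define

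$$
\mathbf m^e(t)=\int_t^\infty\Phi(t',t)^T\mathbf e\,dt',\qquad\text{so that}\qquad-\dot{\mathbf m}^e=\mathbf e+A^T\mathbf m^e,\quad|\mathbf m^e|\le1/\gamma.\tag{A1}
$$

The equal-time covariance is $\Sigma=1-\mathbf{ss}^T$. The quantum regression theorem gives $d=\sum_e\langle\mathbf m^e\cdot\Sigma\mathbf e\rangle$, where brackets denote a time average. The Bloch equation gives

$$
\dot\Sigma=A\Sigma+\Sigma A^T+\Xi,\qquad\Xi=2G+w\Gamma_1(\hat z\mathbf s^T+\mathbf s\hat z^T).
$$

It follows that $\frac{\mathrm d}{\mathrm dt}(\mathbf m\cdot\Sigma\mathbf m)=-2\,\mathbf m\cdot\Sigma\mathbf e+\mathbf m\cdot\Xi\mathbf m$. The left side averages to zero, so

$$
d=\tfrac12\sum_e\langle\mathbf m^e\cdot\Xi\mathbf m^e\rangle.\tag{A2}
$$

Since $|\mathbf s|\le w$ and $2|m_z||\mathbf m|\le|\mathbf m_\perp|^2+2m_z^2$,

$$
|\mathbf m\cdot(\Xi-2G)\mathbf m|\le w^2\Gamma_1(|\mathbf m_\perp|^2+2m_z^2)\le2w^2\,\mathbf m\cdot G\mathbf m.\tag{A3}
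$$

At $w=0$ we have $\Xi=2G$, so (A2) and (A3) prove (4).

## Appendix B: Single-tone rates

### 1. Closed form

In the pump frame $A$ is constant and $\mathbf B=(\Omega,0,\Delta)$, with $\Delta$ now measured from the pump. Write $s_\pm=s_x\pm is_y$ and $R=(i\delta-A)^{-1}$. The regression theorem gives

$$
d=2\,\mathrm{Re}\big[R_{++}-\tfrac12s_-(R\mathbf s)_+\big].\tag{B1}
$$

The components of $\mathbf v=R\mathbf f$ solve

$$
(c_2\mp i\Delta)v_\pm\pm i\Omega v_z=f_\pm,\qquad c_1v_z-\Omega(v_+-v_-)/2i=f_z.
$$

With $\Lambda=c_2z$ and $\Lambda_0=\Gamma_2z_0$, both of which have positive real part, we obtain

$$
R_{++}=\frac{c_2+i\Delta+\Omega^2/2c_1}{\Delta^2+\Lambda^2},\qquad(R\mathbf b)_+=\frac{iw\Omega\Gamma_1(c_2+i\Delta)}{c_1(\Delta^2+\Lambda^2)},\qquad s_-=\frac{-iw\Omega(\Gamma_2-i\Delta)}{\Delta^2+\Lambda_0^2}.
$$

The steady state obeys $A\mathbf s=-\mathbf b$, so $R\mathbf s=(\mathbf s-R\mathbf b)/i\delta$. The term $|s_+|^2/i\delta$ is imaginary and drops out of (B1). Discarding terms odd in $\Delta$,

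$$
\frac D{\kappa_0}=\mathrm{Re}\int\frac{\mathrm d\Delta}{\pi}\left[\frac{c_2+\Omega^2/2c_1}{\Delta^2+\Lambda^2}+\frac{w^2\Omega^2\Gamma_1(\Gamma_2c_2+\Delta^2)}{2i\delta c_1(\Delta^2+\Lambda^2)(\Delta^2+\Lambda_0^2)}\right].
$$

Equation (5) follows from $\int\mathrm d\Delta/(\Delta^2+\Lambda^2)=\pi/\Lambda$ and

$$
\int\frac{(\Gamma_2c_2+\Delta^2)\,\mathrm d\Delta}{(\Delta^2+\Lambda^2)(\Delta^2+\Lambda_0^2)}=\frac{\pi}{\Lambda+\Lambda_0}\Big(1+\frac{\Gamma_2c_2}{\Lambda\Lambda_0}\Big).
$$

### 2. Suppression inside the gap

The result is even in $\delta$, so take $\delta>0$. Then $z^2=1-re^{i\phi}$, where

$$
\phi=\arctan(\Gamma_1/\delta)+\arctan(\Gamma_2/\delta)\le2\bar\Gamma/\delta.
$$

Put $S=\sin^2(\phi/2)$. For $r>1$, the modulus $|z|^2=\sqrt{(r-1)^2+4rS}$ lies between $r-1$ and $r-1+2rS/(r-1)$. Hence

$$
(\mathrm{Re}\,z)^2=\tfrac12\big(|z|^2+1-r+2rS\big)\le\frac{r^2S}{r-1}.
$$

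Inserting this in $D_0/\kappa_0=\tfrac12(1+|z|^{-2})\,\mathrm{Re}\,z$ proves (6). Each inequality becomes tight as $\bar\Gamma/\delta\to0$ at fixed $r$. In that limit $\delta\simeq\Omega/\sqrt r$, and minimizing $r^{5/2}(r-1)^{-3/2}$ gives $r=5/2$ and (7).

### 3. Distributed couplings

For Rabi frequency $u\Omega$ we have $z^2=1+u^2\zeta^2$. The substitution $v=\sqrt{1-u^2}$ makes the tunneling-model weight uniform on $[0,1]$, and

$$
\int_0^1\frac{\mathrm dv}{z}=\frac{\arctan\zeta}{\zeta},\qquad\int_0^1z\,\mathrm dv=\frac12+\frac{1+\zeta^2}{2\zeta}\arctan\zeta.
$$

This gives (8). For large $|\zeta|$ the bracket in (8) is $\frac\pi8(\zeta+3/\zeta)-\frac23\zeta^{-2}+O(\zeta^{-4})$. Inserting $\zeta\simeq\Omega/(\bar\Gamma+i\delta)$ yields the stated expansion.

For (9), write $r=(u/u_0)^2$, with $u_0=\sqrt{|c_1c_2|}/\Omega\le\sqrt2\,\delta/\Omega$. Where $r\ge2$, Eq. (6) is at most $\sqrt2\,\bar\Gamma\Omega/\delta^2$. Where $r<2$, we use $|z+1/z|/2\le2|1-r|^{-1/2}$. That region contributes at most

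$$
2C(\sqrt2u_0)^{\mu-1}u_0\int_0^{\sqrt2}\frac{\mathrm dx}{|1-x^2|^{1/2}}\le3.5\,C(2\delta/\Omega)^\mu,
$$

because the integral equals $\pi/2+\ln(1+\sqrt2)$.

### 4. Individual defects

Up to a rotation about $\hat z$ and a phase, $\mathbf m^x+i\mathbf m^y$ equals $(\pm i\delta-A^T)^{-1}(\hat x+i\hat y)$, with $A$ in the pump frame. Consequently $\sum_e\mathbf m^e\cdot G\mathbf m^e$ is constant in time, and at $w=0$ it equals $d$.

Without $G$, the matrix being inverted has singular values $\delta$ and $|\mathbf B|\pm\delta$. All are at least $\delta$ when $\delta=g_{\min}\sqrt{\bar n}$, since $|\mathbf B|\ge2\delta$. If $\Gamma_{\max}\le\delta/2$, the inverse including $G$ has norm at most $2/\delta$. Thus $d\le8\Gamma_{\max}/\delta^2$, which proves (13).

## Appendix C: Lower bounds for arbitrary waveforms

We return to the resonator frame, where $\langle|\mathbf B_\perp|^2\rangle=\Omega^2$.

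### 1. Proof of Eq. (10)

Averaging the $\mathbf e$ component of (A1) over time gives

$$
1=\big\langle\Gamma_2\,\mathbf m\cdot\mathbf e+\Delta\,\mathbf m\cdot(\mathbf e\times\hat z)+m_z(\mathbf e\times\mathbf B_\perp)_z\big\rangle.
$$

With $\beta_e=\langle(\mathbf e\times\mathbf B_\perp)_z^2\rangle$, the Cauchy–Schwarz inequality yields

$$
\langle\mathbf m^e\cdot G\mathbf m^e\rangle\ge\frac{\Gamma_2}{\Delta^2+\Gamma_2^2+\beta_e\Gamma_2/\Gamma_1}.
$$

Integrating over $\Delta$ gives $D_0/\kappa_0\ge\frac12\sum_e(1+\beta_e/\Gamma_1\Gamma_2)^{-1/2}$. Since $\beta_x+\beta_y=\Omega^2$, convexity and (4) prove (10).

### 2. Proof of Eq. (11)

Divide time into windows of length $\tau$, and let $\|\cdot\|$ be the $L^2$ norm on one window $[0,\tau]$. Set $\varphi=\sin(\pi t/\tau)$. Choose the transverse unit vector $\mathbf e$ parallel to $\int_0^\tau e^{\Gamma_1t}\varphi\,\mathbf B_\perp\mathrm dt$, or arbitrarily if this vanishes. Then

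$$
h(t)=\int_0^te^{-\Gamma_1(t-t')}\varphi\,(\mathbf B_\perp\times\mathbf e)_z\,\mathrm dt'
$$

vanishes at both ends of the window, and $|h|\le\|\varphi\|\|\mathbf B_\perp\|$.

For $\mathbf v=\varphi\mathbf e+h\hat z$, the vector

$$
\dot{\mathbf v}-A\mathbf v=(\dot\varphi+\Gamma_2\varphi)\mathbf e-\Delta\varphi\,\hat z\times\mathbf e-h\,\mathbf B_\perp\times\hat z
$$

is purely transverse. Its norm is at most $\|\varphi\|(W+\|\mathbf B_\perp\|^2)$, where $W^2=\Delta^2+\Gamma_2^2+\pi^2/\tau^2$.

Integrating (A1) by parts gives $\int\varphi=\int(\dot{\mathbf v}-A\mathbf v)\cdot\mathbf m^e$. Since $\mathbf m^e$ is linear in $\mathbf e$,

$$
\|\mathbf m_\perp^x\|^2+\|\mathbf m_\perp^y\|^2\ge\|\mathbf m^e_\perp\|^2\ge\frac{8\tau/\pi^2}{(W+\|\mathbf B_\perp\|^2)^2}.
$$

By Jensen's inequality, averaging over windows allows us to replace $\|\mathbf B_\perp\|^2$ by $\tau\Omega^2$. The choice $\tau=\sqrt{\pi/2}/\Omega$ makes $\tau\Omega^2\le W/2$, so

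$$
\sum_e\langle|\mathbf m_\perp^e|^2\rangle\ge\frac{32}{9\pi^2(\Delta^2+\Gamma_2^2+2\pi\Omega^2)}.
$$

Equations (A2) and (A3) give $d\ge(\Gamma_2-w^2\Gamma_1/2)\sum_e\langle|\mathbf m_\perp^e|^2\rangle$. Integration over $\Delta$ proves (11).

## Appendix D: Fidelity beyond weak coupling

We compare the exact state with an approximate dressed state and control the error through the dissipation. This follows the spirit of the corrector method of Kipnis and Varadhan [18].

### 1. Notation

For $N$ defects, write the exact density operator as $2^{-N}X(t)$, so that $X(0)=P=|\psi\rangle\langle\psi|$. With the inner product $(X,Y)=2^{-N}\mathrm{Tr}\,X^\dagger Y$, we have $\|P\|=1$ and $\mathcal F=(P,X)$.

At $w=0$ the dissipator is diagonal in the Pauli basis, and the Hamiltonian preserves the norm. Hence

$$
\frac{\mathrm d}{\mathrm dt}\|X\|^2=-2\mathcal E,\qquad\mathcal E\ge\gamma\sum_j\|\Pi_jX\|^2,\tag{D1}
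$$

where $\Pi_j$ projects onto operators that are traceless on TLS $j$.

The coupling to the stored mode is $V=\frac12\sum_{j,e}g_jq_e\sigma_j^e$, with $q_x=a+a^\dagger$ and $q_y=i(a-a^\dagger)$. We represent mode operators by their characteristic functions of $\mathbf k\in\mathbb R^2$. In this representation $\frac12[q_e,\cdot]$ is multiplication by $k_e$. The map $\mathcal Q_e=\frac12\{q_e,\cdot\}$ is $\mathcal Q_x=-i\partial_{k_y}$, $\mathcal Q_y=i\partial_{k_x}$. Then

$$
i[V,Y]=\frac i2\sum_{j,e}g_j\big(k_e\{\sigma_j^e,Y\}+\mathcal Q_e[\sigma_j^e,Y]\big).\tag{D2}
$$

The function $P(\mathbf k)$ is a matrix-valued polynomial times a Gaussian, so all norms below are finite. We write $k=|\mathbf k|$.

### 2. Dressed state

Define $\mathbf y_j=g_j\sum_ek_e\mathbf m_j^e$ and $\nu_j=(1+|\mathbf y_j|^2)^{-1/2}$, and let

$$
U_j=\nu_j(1+i\mathbf y_j\cdot\boldsymbol\sigma_j),\qquad Y=\Big(\prod_jU_j\Big)P(\mathbf k).
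$$

Each $U_j$ is unitary, so $\|Y\|=1$. From (A1) and Appendix B4,

$$
|\mathbf y_j|\le g_jk/\gamma,\qquad\gamma|\mathbf y_j|^2\le\mathbf y_j\cdot G\mathbf y_j\le g_j^2d_jk^2,\qquad\gamma|\mathbf m_j^e|^2\le d_j.\tag{D3}
$$

Put $\epsilon=D_0/\gamma$. We may assume $\epsilon\le1$, since otherwise (12) is trivial for $C_\psi\ge1$. Using $1-\prod_j\nu_j\le\frac12\sum_j|\mathbf y_j|^2$, we find

$$
\|Y-P\|^2=2-2(Y,P)\le\epsilon\|kP\|^2.\tag{D4}
$$

### 3. Residual

Let $\mathcal L^\dagger$ be the full Heisenberg generator. We evaluate $(\partial_t+\mathcal L^\dagger)Y$ one defect at a time.

By (A1), the free evolution acting on $U_j$ cancels the first-order part of the anticommutator term in (D2). Together these terms replace $U_j$ by

$$
-\nu_j^2(\mathbf y_j\cdot G\mathbf y_j)\,U_j-\nu_j^3g_j(\mathbf k\cdot\mathbf y_j)\big(|\mathbf y_j|^2-i\mathbf y_j\cdot\boldsymbol\sigma_j\big).\tag{D5}
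$$

The commutator term in (D2) contributes

$$
-ig_j\sum_e\mathcal Q_e\Big[\nu_j(\mathbf e\times\mathbf y_j)\cdot\boldsymbol\sigma_j\prod_{l\ne j}U_l\,P\Big].\tag{D6}
$$

Let $Z_j$ be the sum of (D6) and the contribution from the last term of (D5), $i\mathbf y_j\cdot\boldsymbol\sigma_j$. It satisfies $\Pi_jZ_j=Z_j$. Let $Z_0$ collect the remaining terms for all $j$. By (D3),

$$
\|Z_0\|\le D_0\big(\|k^2P\|+(g/\gamma)^2\|k^4P\|\big).\tag{D7}
$$

To bound (D6), note that $\mathbf y\mapsto(\nu,\nu\mathbf y)$ is 1-Lipschitz. Each $k$ derivative of $U_l$ therefore has norm at most $g_l\sqrt{d_l/\gamma}$. The operators $(\partial U_l)U_l^\dagger$ are traceless on distinct defects, so they are orthogonal. A derivative of $\prod_{l\ne j}U_l$ thus has norm at most $\sqrt\epsilon\le1$ at each $\mathbf k$. The product rule, together with $\nu^3|\mathbf y|\le1$ in (D5), gives

$$
\|Z_j\|\le K g_j^2\sqrt{d_j/\gamma},\qquad K=\|k^2P\|+2\|P\|+2\|kP\|+2\|k\nabla P\|.
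$$

By Cauchy–Schwarz and (D1),

$$
\sum_j|(Z_j,X)|\le\sum_j\|Z_j\|\|\Pi_jX\|\le K\frac g\gamma\sqrt{D_0\mathcal E}.\tag{D8}
$$

### 4. Closing the estimate

Define

$$
\eta=1-\mathrm{Re}(Y,X)=\tfrac12\|X-Y\|^2+\tfrac12(1-\|X\|^2).
$$

Equation (D1) gives $\int_0^t\mathcal E\le\eta(t)$, and (D4) gives $\eta(0)\le\frac12\epsilon\|kP\|^2$. We have $\frac{\mathrm d}{\mathrm dt}(Y,X)=(Z_0+\sum_jZ_j,X)$ and $\|X\|\le1$. Writing $\bar Z$ for the right side of (D7), integration yields

$$
\eta(t)\le\eta(0)+\bar Zt+K\frac g\gamma\sqrt{D_0t\,\eta(t)}.
$$

It follows that $\eta(t)\le2\eta(0)+2\bar Zt+K^2(g/\gamma)^2D_0t$. Finally,

$$
1-\mathcal F=\tfrac12\|X-P\|^2+\tfrac12(1-\|X\|^2)\le2\eta+\|Y-P\|^2.
$$

This proves (12) with

$$
C_\psi=\max\big\{3\|kP\|^2,\ 4\|k^2P\|,\ 4\|k^4P\|+2K^2\big\},
$$

which exceeds 1 because $K\ge2$.
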